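\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\AND}{\mathcal{A-ND}}

\title{Distributed Consensus With Link Failures and Channel Noise:
An Elementary Proof of Almost Sure Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Kar and
Moura on average consensus with decaying weights, random link failures, and
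noisy channels: the sensors converge almost surely to a common random value,
which is an unbiased estimate of the initial average with an explicit mean
square error. The usual proofs treat the disagreement and the network average
separately and invoke a convergence theorem for each. We use one inequality,
for the squared distance from the state to a consensus point, and sum it twice.
The first sum shows that the state comes close to consensus. The second,
stopped at an exit time, shows that the state then stays near one point. The
sample paths are therefore Cauchy. No stochastic approximation theorem,
Robbins--Siegmund lemma, or martingale convergence theorem is used. The proof
covers all of the original assumptions, including state-dependent link
failures and state-dependent noise.
\end{abstract}

\textbf{Keywords:} Average consensus, link failures, channel noise, almost
sure convergence, exit time, Fej\'er monotonicity

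\section{Introduction}

In average consensus, $N$ sensors estimate the mean $r$ of their initial data
by exchanging values with their neighbors. Kar and Moura~\cite{KM} studied this
problem when links fail at random and every message is corrupted by noise.
Their $\AND$ algorithm uses weights $\alpha(i)$ that are square summable but
not summable. Their main result is that, if the network is connected in the
mean, the sensors agree asymptotically almost surely (a.s.), and their common
limit $\theta$ has mean $r$ and a computable variance. This is the content of
Theorems~3 and~4 and Lemma~5 of~\cite{KM}, with state-dependent versions in
Theorems~11 and~12 and Lemma~13. We prove all of these statements. The second
algorithm of~\cite{KM}, which has constant weights, is not considered here.

The proof rests on the fact that, in conditional mean and up to a summable
error, a late iteration moves the state closer to \emph{every} consensus point.
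Measuring distance from the origin shows that the disagreement is small at some
late time $m$. Measuring distance from the consensus point nearest to the state
at time $m$ shows that, with high probability, the state never leaves a small
ball around that point. This gives agreement and the existence of the limit
together.

\textbf{Comparison with existing literature.} The proof in~\cite{KM} has two
stages. The disagreement is sent to zero by adapting a theorem on Markov
processes from~\cite{NH}, which relies on a recurrence theorem and on
supermartingale convergence. The network average is then handled by the
$\mathcal{L}_2$ martingale convergence theorem. Noisy consensus has also been
analyzed by other stochastic approximation techniques~\cite{HM} and by the ODE
method~\cite{RW}. Martingale convergence arguments for broader network and
channel models appear in~\cite{LW,Yang}.

The simplest proof that we know of keeps the two stages and replaces the
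theorem from~\cite{NH} by the Robbins--Siegmund lemma~\cite{RS}. A recent
instance, for pairwise averaging with local gains, is~\cite{GKSS}. That route
is short on the page, but it leaves the passage from moments to sample paths to
the Robbins--Siegmund lemma and to Doob's convergence theorem, on which the
lemma is built. The proof below is of similar printed length with that passage
included.

The ideas that we use have precedents. Inequality~\eqref{key} is stochastic
quasi-Fej\'er monotonicity, due to Ermol'ev~\cite{Erm}; see also~\cite{CP}. It
is classical that a deterministic Fej\'er sequence converges once it approaches
its target set~\cite{BB}. The exit time computation is the one behind the
maximal inequalities of Kolmogorov~\cite{Kol} and Ville~\cite{Ville}. The
closest work is that of Pischke and Powell~\cite{PP}, which builds
on~\cite{NPP}. They obtain rates for quasi-Fej\'er processes in metric spaces
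by comparing the process with a random solution, chosen by measurable selection
along the filtration, and applying a quantitative martingale argument. Step~2
below is this device in a case where the selection is an orthogonal projection.
We claim no novelty for the device. Our contribution is to reduce the whole
theorem of~\cite{KM} to it, in a form that needs no outside result.

In summary, relative to the Robbins--Siegmund route, the present proof:
i)~starts from an equally short one-step estimate; ii)~replaces the
almost-supermartingale lemma and the martingale convergence theorem behind it
by one stopped sum; and iii)~needs no second convergence argument for the
network average.

The paper is organized as follows. Sections~\ref{sec:graph}
and~\ref{sec:cons} fix the notation and the algorithm. Section~\ref{sec:and}
states the assumptions and gives the proofs; the main argument is in
Subsection~\ref{sec:core}. Section~\ref{sec:concl} concludes.

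\section{Elementary Facts on Graph Laplacians}
\label{sec:graph}

Let $N\geq2$, and let $\one\in\mathbb{R}^N$ be the all-ones vector. The
\emph{consensus subspace} is $\C=\{a\one: a\in\mathbb{R}\}$. For
$\x\in\mathbb{R}^N$, write
\[
x_{\avg}=\tfrac1N\one^T\x,\qquad \x_{\C}=x_{\avg}\one,\qquad
\x_\perp=\x-\x_{\C}.
\]
The Euclidean distance from $\x$ to $\C$ is $\rho(\x,\C)=\|\x_\perp\|$.

The Laplacian $L=D-A$ of a simple undirected graph on $N$ nodes, with degree
matrix $D$ and adjacency matrix $A$, is symmetric and positive semidefinite,
and $L\one=\mathbf{0}$. The Laplacians of a graph and of its complement add up
to $NI-\one\one^T$, so $\|L\|\leq N$. The mean $\Lb$ of a random Laplacian is
also symmetric and positive semidefinite, with $\Lb\one=\mathbf{0}$. If
$\lambda_2(\Lb)$ denotes its second smallest eigenvalue, then
\begin{equation}
\label{lap}
L\x=L\x_\perp\in\C^\perp,\qquad \|L\x\|\leq N\|\x_\perp\|,\qquad
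\x^T\Lb\x\geq\lambda_2(\Lb)\|\x_\perp\|^2 .
\end{equation}

\section{Average Consensus with Link Failures and Channel Noise}
\label{sec:cons}

The initial state $\x(0)\in\mathbb{R}^N$ is deterministic, and
$r=x_{\avg}(0)$. At time $i$, the working links form a random simple undirected
graph with Laplacian $L(i)$ and neighborhoods $\Omega_l(i)$. The $\AND$
algorithm is
\begin{equation}
\label{alg}
\x(i+1)=\x(i)-\alpha(i)\left[L(i)\x(i)+\n(i)\right],\qquad i\geq0,
\end{equation}
where $\n(i)$ is the noise. When sensor $l$ receives $x_k(i)+v_{lk}(i)$ from
each neighbor $k$, the entries of $\n(i)$ are
\begin{equation}
\label{chan}
n_l(i)=-\sum_{k\in\Omega_l(i)}v_{lk}(i).
\end{equation}
We write $\F_i=\sigma(\x(0),\dots,\x(i))$ and $\E_i=\E[\,\cdot\mid\F_i]$.

\section{$\AND$: Almost Sure Consensus by an Exit Time Argument}
\label{sec:and}

\subsection{\textbf{Problem Formulation and Assumptions}}

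The assumptions and their labels are those of~\cite{KM}. Random fields are
understood to be jointly measurable.

\begin{itemize}
\item[\textbf{1)}] \textbf{Link failures.} There is a fixed matrix $\Lb$ with
$\lambda_2(\Lb)>0$ such that one of the following holds.
\begin{itemize}
\item[\textbf{1.1)}] The $L(i)$ are independent with mean $\Lb$, and $L(i)$ is
independent of $\F_i$.
\item[\textbf{1.2)}] $L(i)=L(i,\x(i))$, where $L(i,\cdot)$ is a random field of
Laplacians, independent of $\F_i$, with $\E[L(i,\x)]=\Lb$ for every $\x$.
\end{itemize}
\item[\textbf{2)}] \textbf{Noise.} One of the following holds.
\begin{itemize}
\item[\textbf{2.1)}] The noise is given by~\eqref{chan}. The $v_{lk}(i)$ are
independent, with mean zero and variance at most $\mu<\infty$, and they are
independent of the Laplacians in~\textbf{1.1)} or of the fields
in~\textbf{1.2)}. We set $\eta=\sup_i\E\|\n(i)\|^2$.
\item[\textbf{2.2)}] $\n(i)=\n(i,\x(i))$, where $\n(i,\cdot)$ is a random field
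independent of $\F_i$ and of $L(i,\cdot)$. For constants $c_1,c_2\geq0$ and
every $\x$, $\E[\n(i,\x)]=\mathbf{0}$ and
$\E\|\n_\perp(i,\x)\|^2\leq c_1+c_2\|\x_\perp\|^2$.
\end{itemize}
\item[\textbf{3)}] \textbf{Persistence.} The weights are deterministic, with
$\alpha(i)>0$, $\sum_i\alpha(i)=\infty$, and $\sum_i\alpha^2(i)<\infty$.
\end{itemize}

We need only the following consequences. Either link model gives
$\E_i[L(i)]=\Lb$. Under~\textbf{2.1)}, conditionally on $\F_i$ and $L(i)$, the
entries of $\n(i)$ are sums over disjoint sets of independent zero mean
variables. Hence
\begin{equation}
\label{n21}
\E_i[\n(i)]=\mathbf{0},\qquad \E_i\|\n(i)\|^2\leq N^2\mu,\qquad
\E\big[(\one^T\n(i))^2\big]=\E\|\n(i)\|^2 .
\end{equation}
Under~\textbf{2.2)}, conditioning on $\F_i$ gives
\begin{equation}
\label{n22}
\E_i[\n_\perp(i)]=\mathbf{0},\qquad
\E_i\|\n_\perp(i)\|^2\leq c_1+c_2\|\x_\perp(i)\|^2 .
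\end{equation}
By~\eqref{n21}, this also holds under~\textbf{2.1)}, with $c_1=N^2\mu$ and
$c_2=0$.

\subsection{\textbf{A Result on Convergence of Adapted Sequences}}
\label{sec:core}

The next theorem will be applied to both $\x(i)$ and $\x_\perp(i)$.

\begin{theorem}
\label{th:core}
Let assumptions~\textbf{1)} and~\textbf{3)} hold. Let $\z(0)$ be deterministic,
and let $\{\z(i)\}$ be adapted to $\{\F_i\}$ and satisfy
\[
\z(i+1)=\z(i)-\alpha(i)\left[L(i)\z(i)+\w(i)\right],\qquad
\E_i[\w(i)]=\mathbf{0},\qquad
\E_i\|\w(i)\|^2\leq c_1+c_2\|\z_\perp(i)\|^2
\]
for some constants $c_1,c_2\geq0$. Then $\z(i)$ converges a.s.\ to a random
point of $\C$.
\end{theorem}

\begin{IEEEproof}
Put $\uu(i)=L(i)\z(i)+\w(i)$, $\lambda=\lambda_2(\Lb)$, and
$K=2(N^2+c_1+c_2)$. By~\eqref{lap},
\[
\E_i[\uu(i)]=\Lb\z(i),\qquad
\E_i\|\uu(i)\|^2\leq K\left(1+\|\z_\perp(i)\|^2\right).
\]
In particular, every $\z(i)$ is square integrable, by induction. Choose $i_0$
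so that $K\alpha(i)\leq\lambda$ for all $i\geq i_0$. Let $i\geq i_0$, and let
$\cc$ be any square integrable, $\F_i$-measurable point of $\C$. Expanding the
square and using $\cc^T\Lb=\mathbf{0}$ and~\eqref{lap}, we get
\begin{align}
\E_i\|\z(i+1)-\cc\|^2-\|\z(i)-\cc\|^2
&=-2\alpha(i)\,\z(i)^T\Lb\z(i)+\alpha^2(i)\,\E_i\|\uu(i)\|^2\nonumber\\
&\leq-\lambda\alpha(i)\|\z_\perp(i)\|^2+K\alpha^2(i).
\label{key}
\end{align}

\emph{Step 1: The state comes close to $\C$.} Take $\cc=\mathbf{0}$
in~\eqref{key}, take expectations, and sum:
\[
\lambda\sum_{i\geq i_0}\alpha(i)\,\E\|\z_\perp(i)\|^2
\leq\E\|\z(i_0)\|^2+K\sum_{i\geq i_0}\alpha^2(i)<\infty .
\]
Since $\sum_i\alpha(i)=\infty$, it follows that
$\liminf_i\E\|\z_\perp(i)\|^2=0$. Therefore
\begin{equation}
\label{b}
b(m):=\E\|\z_\perp(m)\|^2+K\sum_{i\geq m}\alpha^2(i)
\qquad\text{satisfies}\qquad \inf_{m\geq i_0}b(m)=0 .
\end{equation}

\emph{Step 2: The state then stays near one point.} Fix $\epsilon>0$ and
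$m\geq i_0$, and take $\cc=\z_{\C}(m)$. Let $\tau$ be the first $i\geq m$ with
$\|\z(i)-\cc\|>\epsilon$, and let $\tau=\infty$ if there is none. For
$k\geq m$, with $\mathbb{I}$ denoting an indicator,
\[
\epsilon^2\,\mathbb{I}_{\{\tau\leq k\}}\leq\|\z(\min(\tau,k))-\cc\|^2
=\|\z_\perp(m)\|^2+\sum_{i=m}^{k-1}\mathbb{I}_{\{\tau>i\}}
\left(\|\z(i+1)-\cc\|^2-\|\z(i)-\cc\|^2\right).
\]
As $\{\tau>i\}\in\F_i$, the $i$th summand has expectation at most
$K\alpha^2(i)$, by~\eqref{key}. Taking expectations and letting $k\to\infty$
gives
\begin{equation}
\label{trap}
\Prob\Big[\sup_{i\geq m}\|\z(i)-\z_{\C}(m)\|>\epsilon\Big]
\leq\frac{b(m)}{\epsilon^2}.
\end{equation}

By~\eqref{b} and~\eqref{trap}, with probability one some tail of $\{\z(i)\}$
lies in a closed ball of radius $\epsilon$ centered on $\C$. Almost surely,
this holds simultaneously for $\epsilon=1,\frac12,\frac13,\dots$. The sequence
is then Cauchy, and its limit lies in $\C$.
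\end{IEEEproof}

\subsection{\textbf{Proof of Convergence of the $\AND$ Algorithm}}

In this subsection and the following ones, assumption~\textbf{1)} may hold in
either of its two forms.

\begin{theorem}[Almost sure consensus; {\cite[Theorems 3 and 11]{KM}}]
\label{th:cons}
Under assumptions~\textbf{1)}, \textbf{3)}, and either~\textbf{2.1)}
or~\textbf{2.2)},
\[
\Prob\Big[\lim_{i\to\infty}\rho(\x(i),\C)=0\Big]=1 .
\]
\end{theorem}

\begin{IEEEproof}
Project~\eqref{alg} onto $\C^\perp$. By~\eqref{lap} and~\eqref{n22},
Theorem~\ref{th:core} applies with $\z=\x_\perp$ and $\w=\n_\perp$. The limit
of $\x_\perp(i)$ lies in both $\C$ and $\C^\perp$, so it is $\mathbf{0}$.
\end{IEEEproof}

\begin{theorem}[Consensus limit; {\cite[Theorems 4 and 12]{KM}}]
\label{th:limit}
Under assumptions~\textbf{1)}, \textbf{2.1)}, and~\textbf{3)}, there is a
finite real random variable $\theta$ such that
\[
\Prob\Big[\lim_{i\to\infty}\x(i)=\theta\one\Big]=1 .
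\]
\end{theorem}

\begin{IEEEproof}
By~\eqref{n21}, Theorem~\ref{th:core} applies with $\z=\x$ and $\w=\n$.
\end{IEEEproof}

The same proof gives the limit $\theta$ under~\textbf{2.2)} whenever the
variance bound there holds for $\n(i,\x)$ itself, and not only for
$\n_\perp(i,\x)$. No mixing condition is needed. Some restriction is necessary:
the noise $\n(i)=\pm\one/\alpha(i)$, with independent fair signs,
satisfies~\textbf{2.2)} and turns $x_{\avg}(i)$ into a simple random walk.

Theorem~\ref{th:limit} contains Kolmogorov's theorem that a series
$\sum_iX_i$ of independent zero mean variables with summable variances
$\sigma_i^2$ converges a.s. To see this, take two sensors joined by a permanent
link, with $\alpha(i)=\max(\sigma_i,1/(i+1))$, $v_{12}(i)=X_i/\alpha(i)$, and
$v_{21}(i)=0$. Then $x_{\avg}(i)=r+\frac12\sum_{j<i}X_j$. So any proof of
Theorem~\ref{th:limit} also proves Kolmogorov's theorem. The proof above
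consists of the classical argument for that special case, together
with~\eqref{key} and the sum in Step~1.

\subsection{\textbf{Mean Square Error}}

The moments of $\theta$ follow from orthogonality, as in~\cite{KM}.

\begin{lemma}[{\cite[Lemmas 5 and 13]{KM}}]
\label{lem:mse}
Under the assumptions of Theorem~\ref{th:limit}, $\E[\theta]=r$ and
\begin{equation}
\label{mse}
\zeta:=\E\big[(\theta-r)^2\big]
=\frac1{N^2}\sum_{i\geq0}\alpha^2(i)\,\E\|\n(i)\|^2
\leq\frac{\eta}{N^2}\sum_{i\geq0}\alpha^2(i).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Since $\one^TL(i)=\mathbf{0}$, the increment
$\xi(i)=x_{\avg}(i+1)-x_{\avg}(i)$ equals $-\alpha(i)\one^T\n(i)/N$. It is
$\F_{i+1}$-measurable and, by~\eqref{n21}, satisfies $\E_i[\xi(i)]=0$ and
$\E[\xi^2(i)]=\alpha^2(i)\E\|\n(i)\|^2/N^2$. Thus the $\xi(i)$ are orthogonal,
with zero means and summable variances, and $\sum_i\xi(i)$ converges in
$\mathcal{L}_2$. Its partial sums $x_{\avg}(i)-r$ tend a.s.\ to $\theta-r$, so
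the $\mathcal{L}_2$ limit is $\theta-r$. This limit has mean zero and second
moment $\sum_i\E[\xi^2(i)]$.
\end{IEEEproof}

\begin{corollary}[{\cite[Corollary 6]{KM}}]
Suppose in addition that the network has $M$ links, each failing with
probability $p$, and that every $v_{lk}(i)$ has variance $\sigma^2$. Then
\[
\zeta=\frac{2M\sigma^2(1-p)}{N^2}\sum_{i\geq0}\alpha^2(i).
\]
\end{corollary}

\begin{IEEEproof}
Each working link contributes two noise terms, so
$\E\|\n(i)\|^2=2M(1-p)\sigma^2$. Substitute this in~\eqref{mse}.
\end{IEEEproof}

\subsection{\textbf{Convergence Rate}}

The proof also bounds the deviation of the sample paths from their limit. Take
$\z=\x$ under the assumptions of Theorem~\ref{th:limit}. A closed ball that
contains a tail of the path also contains $\theta\one$, so~\eqref{trap} gives
\[
\Prob\Big[\sup_{i\geq m}\|\x(i)-\theta\one\|>2\epsilon\Big]
\leq\frac{b(m)}{\epsilon^2},\qquad m\geq i_0 .
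\]
To estimate $b(m)$, use~\eqref{key} with $\cc=\x_{\C}(i)$. Since
$\|\x_\perp(i+1)\|\leq\|\x(i+1)-\cc\|$, we obtain
\[
\E\|\x_\perp(i+1)\|^2\leq
\big(1-\lambda_2(\Lb)\alpha(i)\big)\,\E\|\x_\perp(i)\|^2+K\alpha^2(i),
\qquad i\geq i_0 .
\]
In particular, $b(m)$ is nonincreasing for $m\geq i_0$, and it tends to zero
by~\eqref{b}.

\section{Conclusion}
\label{sec:concl}

The almost sure convergence of $\AND$ follows from the single
inequality~\eqref{key}, used with two centers: the origin, and the projection
of the state onto the consensus subspace at a late time. This treats the
independent and the state-dependent models of~\cite{KM} together, and it uses
only the basic rules of conditional expectation. Unbiasedness and the mean
square error then follow from the orthogonality of the increments of the
network average.

\end{document}
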